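\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bX}{\mathbf{X}}
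\newcommand{\Gv}{{\check G}}
\newcommand{\Tv}{{\check T}}
\newcommand{\Pv}{{\check P}}
\newcommand{\Cv}{{\check C}}
\newcommand{\fgv}{\check{\mathfrak{g}}}
\newcommand{\fuv}{\check{\mathfrak{u}}}
\newcommand{\cNv}{\check{\mathcal{N}}}
\newcommand{\omegav}{{\check\omega}}
\newcommand{\Sat}{\mathrm{Satake}}
\newcommand{\Spr}{\mathrm{Springer}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\pH}{{}^p\!H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Satake, Springer, three exceptions]{Geometric Satake, Springer correspondence,\\ and three exceptional representations}
\author{Claude}
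\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Achar and Henderson proved that, outside type $G_2$, a natural direct image takes the Satake sheaf of a small representation to the perverse sheaf on the nilpotent cone attached to its zero weight space. We remove both hypotheses. For the intermediate direct image, their isomorphism holds for every irreducible representation of every adjoint simple group, with exactly three exceptions: one fundamental representation in each of the types $G_2$, $F_4$, $E_8$. In these cases the cuspidal sheaf appears as one further summand. We also find, in every degree, the constituents of the direct image with compact supports that are supported on the nilpotent cone.
\end{abstract}

\maketitle

\section{Introduction}

Fix a simple, simply-connected complex algebraic group $G$, with maximal torus $T$, Weyl group $W$, nilpotent cone $\cN\subset\fg$ and affine Grassmannian $\Gr$. Let $\Gv\supset\Tv$ be the dual group and torus. The kernel $\fG$ of $G(\C[t^{-1}])\to G$ embeds in $\Gr$ as an open neighbourhood of the base point, and the coefficient of $t^{-1}$ defines a map $\pi:\fG\to\fg$. For a finite-dimensional representation $V$ of $\Gv$, write $\cF_V$ for the restriction of $\Sat(V)$ to $\fG$.

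Suppose that $V$ is small, meaning that twice a root is never a weight of $V$. Achar and Henderson \cite[Theorems 1.1 and 1.3]{AH} showed that $\pi$ maps the support of $\cF_V$ finitely into $\cN$, and that
\begin{equation}\label{eqn:ah}
\pi_*\cF_V\cong\Spr(V^{\Tv}\otimes\epsilon)
\end{equation}
unless $G$ has type $G_2$. Here $\epsilon$ is the sign character of $W$, and $\Spr(\epsilon)$ is the skyscraper sheaf at $0$. The purpose of this paper is to decide what becomes of \eqref{eqn:ah} when no assumption is made on $V$ or on $G$.

In general $\pi$ is not proper on the support of $\cF_V$, and there are two direct images
\[
K_V=\pi_!\cF_V,\qquad K'_V=\pi_*\cF_V .
\]
Since $\pi$ is affine, these lie in perverse degrees $\ge0$ and $\le0$ respectively. We consider the intermediate direct image
\[
\Psi(\Sat(V))=\mathrm{im}\bigl(\pH^0(K_V)\to\pH^0(K'_V)\bigr),
\]
which is the left-hand side of \eqref{eqn:ah} when $V$ is small.

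In types $G_2$, $F_4$, $E_8$ there is a unique cuspidal perverse sheaf $\cC=\IC(C,\mathrm{sgn})$ on $\cN$. The orbit $C$, its component group $\fS_\ell$ and its codimension $\delta$ in $\fg$ are listed below. Let $\Cv\subset\fgv$ be the orbit with the same label. Its weighted Dynkin diagram has a single nonzero node. This node determines a fundamental weight $\omegav$ and a standard maximal parabolic subgroup $\Pv\subset\Gv$, with nilradical $\fuv$.
\[
\begin{array}{c|c|c|c|c}
G & C & \ell & \delta & \dim V_\omegav\\ \hline
G_2 & G_2(a_1) & 3 & 4 & 14\\
F_4 & F_4(a_3) & 4 & 12 & 1274\\
E_8 & E_8(a_7) & 5 & 40 & 146325270
\end{array}
\]

\begin{thm}\label{thm:main}
Let $V$ be any irreducible representation of $\Gv$. Then $\Psi(\Sat(V))$ is supported on $\cN$, and
\[
\Psi(\Sat(V))\cong
\begin{cases}
\Spr(V^{\Tv}\otimes\epsilon)\oplus\cC&\text{in types $G_2$, $F_4$, $E_8$ if $V\cong V_\omegav$,}\\
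\Spr(V^{\Tv}\otimes\epsilon)&\text{in all other cases.}
\end{cases}
\]
\end{thm}

The three exceptions are the lowest terms of an infinite family, which becomes visible in the higher perverse cohomology. In types $G_2$, $F_4$, $E_8$, put
\[
c_k(V)=\dim\Hom_{\Pv}(\C_\omegav\otimes S^k\fuv,\,V)\qquad(k\ge0).
\]

\begin{thm}\label{thm:all}
For any representation $V$ of $\Gv$, the composition factors of the sheaves $\pH^i(K_V)$ that are supported on $\cN$ are exactly the following:
\begin{enumerate}
\item those of $\Spr(V^{\Tv}\otimes\epsilon)$, in degree $0$;
\item in types $G_2$, $F_4$, $E_8$, the sheaf $\cC$, with multiplicity $c_k(V)$ in degree $2k$.
\end{enumerate}
In these three types, $\bigoplus_k\cC[-2k]^{\oplus c_k(V)}$ is a direct summand of $K_V$.
\end{thm}

Achar, Henderson and Riche \cite{AHR} extended \eqref{eqn:ah} to general coefficients. Their theorem concerns small representations, and it applies $\Hom$ from the Springer sheaf, which in characteristic $0$ discards all constituents outside the Springer correspondence. Finding those constituents is the main task here. The Springer constituents are easier, since they are governed by vanishing cycles in a regular semisimple direction. That part of our argument is close to the comparison of hyperbolic and microlocal stalks proposed by Finkelberg--Kubrak \cite{FK}, to the microlocal fibre functor of \cite{BBMY}, and to the description of Weyl group actions by Ginzburg--Riche \cite{GR}.

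In a distinguished nilpotent direction, the vanishing cycles reduce to Morse groups on a partial flag variety. The link between such Morse groups and special unipotent representations is due to Adams--Barbasch--Vogan \cite[Chapter 27]{ABV}. The theorems of Barbasch--Vogan \cite{BV} and Losev--Mason-Brown--Matvieievskyi \cite{LMBM} then give the ungraded multiplicities. To obtain the grading, we use the equivalence of Arkhipov--Bezrukavnikov--Ginzburg \cite{ABG} to assemble the multiplicity spaces into self-dual Cohen--Macaulay modules.

Section~\ref{sect:not} contains notation and some general lemmas. In Section~\ref{sect:reduce} we state a result about stalks of Fourier transforms (Proposition~\ref{prop:key}) and deduce the two theorems from it. That proposition is proved in Section~\ref{sect:classical} for all types other than $G_2$, $F_4$, $E_8$, and in Section~\ref{sect:exc} for those three. Section~\ref{sect:conseq} records some consequences.

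\section{Notation and preliminaries}\label{sect:not}

In this section $G$ may be any simply-connected semisimple group. Sheaves have complex coefficients, $\D$ is Verdier duality, and $\phi_f$ is the $t$-exact vanishing cycle functor. Put $\cK=\C((t))$ and $\cO=\C[[t]]$, and let $\bo\in\Gr$ be the base point. The Killing form identifies $\fg$ with $\fg^*$. For a Levi subgroup $L$, we write $L'$ for its derived group, and $\fz_L^{\mathrm{reg}}$ for the set of semisimple elements of $\fg$ with centralizer $L$.

Let $\TT$ be the $t$-exact Fourier--Sato transform on $\fg$. For a representation $E$ of $W$, the transform of $\Spr(E\otimes\epsilon)$ is the intermediate extension of the local system on $\fg^{\mathrm{rs}}$ with monodromy $E$. More generally, suppose a simple perverse sheaf on $\cN$ lies in the generalized Springer series of a cuspidal datum $(L,C,\cE)$ \cite{Lu1}. Then its transform is the intermediate extension of a local system on $G\cdot(\fz_L^{\mathrm{reg}}+C)$ which restricts to a multiple of $\cE$ on each $z+C$. A cuspidal sheaf is clean and is isomorphic to its own transform. See \cite{Lu2,Mi}.

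Let $X$ be an affine variety with a $\C^\times$-action contracting it to a point. For a homogeneous function $f$ of positive degree and an equivariant complex $\cF$, put
\[
\sE(f,\cF)=H^\bullet_c(\{\re f\ge0\},\cF).
\]
This is dual to the cohomology of $R\Gamma_{\{\re f\ge0\}}\D\cF$, a conic complex whose restriction to $f^{-1}(0)$ is $\phi_f\D\cF$ \cite[Exercise VIII.13]{KS}. So $\sE(f,\cF)$ is dual to the stalk of $\phi_f\D\cF$ at the vertex, and
\begin{equation}\label{eqn:Ephi}
\sE(f,\cF)\cong H_c^\bullet(\phi_f\cF).
\end{equation}
For $X=\fg$ and $f=(\xi,\cdot)$, it is the stalk of $\TT\cF[-\dim\fg]$ at $\xi$.

From now on $X$ is the support of $\cF_V$, which loop rotation contracts to $\bo$. For $\xi\in\fg$, put $f_\xi(g)=(\xi,\pi(g))$ and $E_\xi(V)=\sE(f_\xi,\cF_V)$. By base change,
\begin{equation}\label{eqn:stalk}
E^n_\xi(V)\cong\cH_\xi^{n-\dim\fg}(\TT K_V).
\end{equation}

\begin{lem}\label{lem:crit}
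The support of $\phi_{f_\xi}\cF_V$ lies in $\{g\in\fG\mid\Ad(g)\xi=\xi\}$.
\end{lem}
\begin{proof}
The $G(\cO)$-orbits form a Whitney stratification, so it suffices to find the critical points of $f_\xi$ on each orbit. The tangent vector at $g\in\fG$ defined by $a\in\fg[[t]]$ is the left translate of the polar part of $\Ad(g^{-1})a$. As $\pi$ is a homomorphism, the derivative of $f_\xi$ along this vector is $\mathrm{Res}\,(\Ad(g)\xi,a)\,dt$. This vanishes for all $a$ exactly when $\Ad(g)\xi\in\xi+t^{-1}\fg[t^{-1}]$ has no polar part.
\end{proof}

For a cocharacter $\gamma$ of the product of $T$ with the loop rotation torus, let $X^0\subset X$ be the fixed locus. Let $X^+$ be the closed set of points having a limit under $\gamma(z)$ as $z\to0$, and $q:X^+\to X^0$ the limit map. The next lemma is a form of the compatibility of hyperbolic localization with vanishing cycles; compare \cite{Ri}.

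\begin{lem}\label{lem:loc}
Suppose that $\gamma$ preserves $f_\xi$, and that every $g\in X$ with $\Ad(g)\xi=\xi$ lies in $X^+$. Then restriction to $X^+$ is an isomorphism
\[
E_\xi(V)\overset{\sim}{\to}\sE\bigl(f_\xi|_{X^0},\,q_!(\cF_V|_{X^+})\bigr).
\]
\end{lem}
\begin{proof}
Put $\cG=R\Gamma_{\{\re f_\xi\ge0\}}\D\cF_V$. By duality, we must show that $\cG$ has no cohomology on $X\smallsetminus X^+$. Embed $X$ equivariantly in a vector space with a basis of weight vectors, and write $x^-$ for the component of $x$ of negative $\gamma$-weight. Let $\Sigma=\{x\in X\mid\|x^-\|=1\}$. The action of $\gamma(\R_{>0})$ identifies $X\smallsetminus X^+$ with $\Sigma\times\R_{>0}$, so the cohomology in question is $H^\bullet(\Sigma,\cG)$.

The quotient map $a:\Sigma\to X/\!/\gamma$ is proper. Indeed, at each point of $\Sigma$ some coordinate of negative weight is bounded away from $0$, so the invariant monomials bound all the other coordinates. The direct image of $\cG|_{X\smallsetminus X^+}$ on $X/\!/\gamma$ is $a_*(\cG|_\Sigma)$, and it is conic for loop rotation. Its cohomology is therefore its stalk at the vertex, namely $H^\bullet(a^{-1}(0),\cG)$. But $a^{-1}(0)\subset f_\xi^{-1}(0)\smallsetminus X^+$, and $\cG$ vanishes there by Lemma~\ref{lem:crit}.
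\end{proof}

\begin{lem}\label{lem:levi}
Let $\xi=z+e$ be a Jordan decomposition with $z\in\ft$, and let $L=Z_G(z)$. Then $E_\xi(V)$ is isomorphic, as a graded representation of $Z_{L'}(e)$, to the space $E_e(V^{Z(\check L)})$ defined for $L'$.
\end{lem}
\begin{proof}
Let $\gamma$ be a cocharacter of $T$ with centralizer $L$. A polynomial map to a torus is constant, so $X^0=X\cap L'(\C[t^{-1}])$, and $f_z$ vanishes on $X^0$. An element fixing $\xi$ fixes $z$, so Lemma~\ref{lem:loc} applies. Finally, $q_!(\cF_V|_{X^+})$ is the sheaf attached to $V^{Z(\check L)}$, because geometric Satake takes restriction to $\check L$ to the constant term functor.
\end{proof}

The last lemma is a special case of Gunningham's decomposition \cite{Gu}.

\begin{lem}\label{lem:cusp}
Let $\cC=\IC(C,\cE)$ be cuspidal. The equivariant derived category of $\fg$, for $G$ or for $G\times\C^\times$, is the direct sum of the subcategory generated by $\cC$ and its two-sided orthogonal. If $K\in D^b_G(\fg)$, its first component is $\bigoplus_i\cC[-i]^{\oplus m_i}$, where $m_i$ is the multiplicity of $\cE$ in $\cH^{i-\dim C}(K)|_C$. Moreover $m_i=[\pH^i(K):\cC]$.
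\end{lem}
\begin{proof}
By adjunction, the orthogonal contains every complex induced from a proper Levi subgroup. It contains the other cuspidal sheaves too, since they have other central characters. Hence it contains every simple perverse sheaf on $\cN$ except $\cC$. The rest of $\fg$ is partitioned into the sets $G\cdot(\fz_L^{\mathrm{reg}}+\cN_L)$ with $L\ne G$. Such a set has the finite \'etale cover $G\times^L(\fz_L^{\mathrm{reg}}+\cN_L)$. So a complex on it, extended by zero, is a summand of the complex induced from its restriction to $\fz_L^{\mathrm{reg}}+\cN_L$, extended by zero. Thus $\cC$ and its orthogonal generate the category, which gives the decomposition.

As $\cC$ is clean and $C$ is distinguished, $\Ext_G^\bullet(\cC,\cC)=\C$, so the first component is a sum of shifts of $\cC$. Cleanness also shows that $\cE$ does not occur in the restriction to $C$ of an object of the orthogonal. Finally, perverse truncation preserves the two summands of any direct sum decomposition of the category.
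\end{proof}

\section{Reduction to stalk calculations}\label{sect:reduce}

We again take $G$ to be simple, and we identify equivariant local systems on an orbit with representations of its component group. The following statement will be proved in Sections~\ref{sect:classical} and~\ref{sect:exc}.

\begin{prop}\label{prop:key}
Let $(C,\cE)$ be a cuspidal pair for $G$, and let $e\in C$.
\begin{enumerate}
\item If $G$ is not of type $G_2$, $F_4$ or $E_8$, then $\cE$ does not occur in $E_e(V)$.
\item In those three types, $E_e(V)$ vanishes in odd degrees. The multiplicity of $\cE$ in $E^n_e(V)$ is $c_k(V)$ if $n=\delta+2k$ with $k\ge0$, and is $0$ otherwise.
\end{enumerate}
\end{prop}

We also need the generic stalk.

\begin{lem}\label{lem:generic}
The restriction of $\TT K_V[-\dim\fg]$ to $\fg^{\mathrm{rs}}$ is the local system attached to the representation $V^{\Tv}$ of $W$.
\end{lem}
\begin{proof}
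Take for $\gamma$ a regular dominant cocharacter of $T$. Then $X^0=\{\bo\}$, and $H_c^\bullet(X^+,\cF_V)$ is $V^{\Tv}$ in degree $0$ \cite{MV}. For $\xi\in\ft$ we have
\begin{equation}\label{eqn:chain}
X^+\subset\{\re f_\xi\ge0\}\subset X.
\end{equation}
Letting $\xi$ vary, the first inclusion defines a morphism from $\TT K_V[-\dim\fg]|_{\ft}$ to the constant sheaf with fibre $V^{\Tv}$. By Lemma~\ref{lem:loc}, it is an isomorphism over the regular part of $\ft$. By equivariance, our complex on $\fg^{\mathrm{rs}}$ is therefore the local system attached to some action of $W$ on $V^{\Tv}$.

The second inclusion in \eqref{eqn:chain} is compatible with the normalizer of $T$. So the restriction map
\[
r:H^\bullet_{T,c}(X,\cF_V)\to H^\bullet_{T,c}(X^+,\cF_V)=V^{\Tv}\otimes\C[\ft]
\]
is equivariant for this action. By the localization theorem, $r$ becomes invertible over $\C(\ft)$. Hence it is enough to check that $r$ is also equivariant for the usual action of each simple reflection $s=s_\alpha$.

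The map $r$ factors through the constant term functor for the Levi subgroup attached to $\alpha$, and this first step commutes with $s$. So we may assume that $G=SL_2$ and that $V$ is irreducible of dimension $2n+1$. Then $X$ is a rationally smooth cone of dimension $2n$, and the source of $r$ is freely generated by an $s$-invariant class of degree $2n$. This class maps into $V^{\Tv}\otimes\alpha^n$, on which the usual action of $s$ is trivial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
A simple sheaf in the Springer series is a constituent of $K_V$ exactly when its transform, which has full support, is a constituent of $\TT K_V$. So Lemma~\ref{lem:generic} accounts for this series. For a cuspidal sheaf, apply Lemma~\ref{lem:cusp} to $\TT K_V$. By \eqref{eqn:stalk}, its multiplicity in degree $i$ is that of $\cE$ in $E_e^{i+\dim\fg-\dim C}(V)$, which is given by Proposition~\ref{prop:key}. The same lemma gives the direct summand.

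Suppose that some constituent lies in a series $(L,C,\cE)$ with $T\subsetneq L\subsetneq G$. Near $\fz_L^{\mathrm{reg}}+\cN_L$ the map $G\times^L\fl\to\fg$ is \'etale. Also, for finitely many given complexes on $\fl$, restriction to a general fibre $z+\fl'$ respects perverse cohomology and intermediate extensions, up to shift. Hence $\IC(C,\cE)$ is a constituent of $\TT K_V|_{z+\fl'}$ for general $z\in\fz_L^{\mathrm{reg}}$. By Lemma~\ref{lem:cusp} for $L'$ and Lemma~\ref{lem:levi}, $\cE$ occurs in $E_e(V^{Z(\check L)})$ for $e\in C$. But all our constructions commute with external products, and no simple factor of $L'$ has type $G_2$, $F_4$ or $E_8$. This contradicts Proposition~\ref{prop:key}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $\Psi$ for $\Psi(\Sat(V))$. The sheaf $\cF_V$ underlies a pure Hodge module. Since $\pi_!$ does not raise weights and $\pi_*$ does not lower them, $\Psi$ is pure, and so semisimple.

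We first bound its support. Let $x\notin\cN$, and let $L$ be the centralizer of its semisimple part; we may assume $L\supset T$. Choose an open neighbourhood $O$ of $x$ in $\fl\smallsetminus\fl'$ such that $G\times O\to\fg$ is smooth. By equivariance and smooth base change, both direct images commute with restriction to $O$. Take $\gamma$ as in the proof of Lemma~\ref{lem:levi}. It preserves the fibres of $X$ over $O$, and it has no fixed points in them, because $\pi(X^0)\subset\fl'$. These fibres are closed, so each of their points has nonzero coordinates of both positive and negative weight. The norm therefore has a unique minimum on each $\gamma(\R_{>0})$-orbit. This gives a homeomorphism $X\cap\pi^{-1}(O)\cong X'\times\R$ over $O$, under which $\cF_V$ is pulled back from $X'$. Since $R\Gamma_c(\R)\to R\Gamma(\R)$ is zero, $K_V\to K_V'$ is zero over $O$. Thus $\Psi$ is supported on $\cN$.

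By Theorem~\ref{thm:all}, $\Psi$ is a summand of $\Spr(V^{\Tv}\otimes\epsilon)\oplus\cC^{\oplus c_0(V)}$, where the second term is present only in the three types. Here $c_0(V)$ is $1$ for $V\cong V_\omegav$ and $0$ otherwise. It remains to see that nothing is missing. Write $\phi_\xi$ for vanishing cycles with respect to $(\xi,\cdot)$. The base change morphisms
\[
\pi_!\phi_{f_\xi}\cF_V\to\phi_\xi K_V\to\phi_\xi K'_V\to\pi_*\phi_{f_\xi}\cF_V
\]
compose to the natural map. So the map
\begin{equation}\label{eqn:forget}
H_c^\bullet(\phi_{f_\xi}\cF_V)\to H^\bullet(\phi_{f_\xi}\cF_V)
\end{equation}
factors through $H_c^\bullet(\phi_\xi K_V)\to H_c^\bullet(\phi_\xi K'_V)$. By \eqref{eqn:Ephi}, the latter is the stalk at $\xi$ of $\TT K_V\to\TT K'_V$, up to shift.

If $\xi$ is regular semisimple, then $\phi_{f_\xi}\cF_V$ is supported at $\bo$, so \eqref{eqn:forget} is an isomorphism of spaces of dimension $\dim V^{\Tv}$. Hence $\TT\Psi$ has generic rank $\dim V^{\Tv}$, and $\Psi$ contains all of $\Spr(V^{\Tv}\otimes\epsilon)$.

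Finally, let $V=V_\omegav$. A comparison of weights shows that $c_k(V)=0$ for $k>0$. So the cuspidal components of $K_V$ and of $K'_V\cong\D K_V$, in the $G\times\C^\times$-equivariant category, are both $\cC$. We must show that the map between them is nonzero. Take $\xi=e\in C$, and use cohomology equivariant for the cocharacter $\gamma$ of Section~\ref{subsect:flag}, which preserves $f_e$ and contracts the support of $\phi_{f_e}\cF_V$ to $\bo$. By Proposition~\ref{prop:key}(2), the source of \eqref{eqn:forget} is then free over $H^\bullet_{\C^\times}(\mathrm{pt})$, and its $\mathrm{sgn}$-isotypic part is nonzero. By the localization theorem, \eqref{eqn:forget} is injective. On the other hand, by Lemma~\ref{lem:cusp} for $\TT K_V$, the $\mathrm{sgn}$-isotypic part of $H_c^\bullet(\phi_eK_V)$ comes entirely from the cuspidal component, and the same then holds equivariantly. So $K_V\to K'_V$ is nonzero on that component.
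\end{proof}

\section{Distinguished orbits and the classical types}\label{sect:classical}

\subsection{Passage to a flag variety}\label{subsect:flag}

Let $e$ be a distinguished nilpotent element, and let $h\in\ft$ be the neutral element of an $\mathfrak{sl}_2$-triple containing it. Since $e$ is even, $\lambda=h/2$ defines an integer grading $\fg=\bigoplus\fg_j$, with $e\in\fg_1$. Let $P$ be the parabolic subgroup with Lie algebra $\fg_{\ge0}$, let $\fu=\fg_{\ge1}$, and let $W_P$ be the stabilizer of $\lambda$ in $W$. The orbit $P\cdot e$ is open in $\fu$. The finite group $A=Z_G(e,h)$ is isomorphic to the component group of $e$.

Let $\gamma(z)$ be conjugation by $h(z)$ combined with $t\mapsto z^{-2}t$. It acts on $\fg_jt^k$ with weight $2(j-k)$, so it preserves $f_e$. If $g\in\fG$ fixes $e$, then $g\in P(\C[t^{-1}])$, so $\gamma(z)g\to\bo$ as $z\to0$. Thus Lemma~\ref{lem:loc} applies.

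The group $G(\cK)^\gamma$ is $t^\lambda Gt^{-\lambda}$, which we identify with $G$. Its orbit $Z$ through $\bo$ is a connected component of $\Gr^\gamma$, isomorphic to $G/P$. The point $yP$, for $y\in W$, corresponds to $t^{\lambda-y\lambda}\bo$. The set $U=\fG^\gamma$ is the open cell of $Z$ centred at $\bo$, and the differential of $f_e|_U$ at $\bo$ is $e\in\fu=T^*_\bo Z$.

For $w\in W_P\backslash W/W_P$, let $\IC_w$ be the simple perverse sheaf attached to $PwP/P$, and let $d_w$ be the dimension of that orbit. By Braden's theorem \cite{Br}, the hyperbolic restriction of $\Sat(V)$ to $Z$ is semisimple. Since it is $P$-equivariant, we can write it as
\begin{equation}\label{eqn:hyp}
\bigoplus_{w,n}M_w^n(V)\otimes\IC_w[-n].
\end{equation}
For a $P$-equivariant complex $\cG$ on $Z$, put $\mu(\cG)=\sE(f_e|_U,\cG|_U)$. Write $\mu_w=\mu(\IC_w)$.

We will use the optimality of $\lambda$, in the sense of Kempf and Rousseau, in the following form; see \cite{Ke,Sl}.

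\begin{lem}\label{lem:opt}
Let $H\subset G$ be a connected reductive subgroup whose Lie algebra contains the $\mathfrak{sl}_2$-triple. Let $\nu$ be a rational cocharacter of $H$ for which $e$ has only weights $\ge1$. Then $|\nu|\ge|\lambda|$, and equality implies that $\nu$ is conjugate to $\lambda$ under $P\cap H$.\qed
\end{lem}

In particular, the fibre over $e$ of the moment map $m:T^*Z\to\fg$ is the single point $(\bo,e)$. The closure of the conormal bundle of a $P$-orbit maps into $\fu$. Its image therefore misses the open set $P\cdot e$, unless the orbit is $\{\bo\}$. So $(\bo,e)$ is a generic conormal vector, and $\mu(\cG)$ is dual to the Morse group of $\D\cG$ at $\bo$. Hence $\mu$ is $t$-exact, and $\chi(\mu(\cG))$ is the multiplicity of $T_\bo^*Z$ in the characteristic cycle of $\cG$. Lemma~\ref{lem:loc} now gives an isomorphism of representations of $A$:
\begin{equation}\label{eqn:decomp}
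E_e^n(V)\cong\bigoplus_wM_w^n(V)\otimes\mu_w .
\end{equation}

\subsection{The action of the component group}

Let $\bar A$ be Lusztig's canonical quotient of $A$. For an irreducible representation $\sigma$ of $W$, put
\[
\zeta_\sigma(y)=|W_P|^{-1}\sum_{u\in W_P}\tr(yu,\sigma).
\]
Those functions $\zeta_\sigma$ that are nonzero are linearly independent. If $\sigma^{W_P}$ is spanned by a unit vector $v$, then $\zeta_\sigma(y)=\langle yv,v\rangle$.

\begin{prop}\label{prop:trace}
For each $s\in A$ there is an irreducible representation $\sigma_s$ of $W$ such that, for all $w$,
\[
\tr(s,\mu_w)=\sum_{y\in W/W_P}\zeta_{\sigma_s}(y)\,\chi((\IC_w)_y).
\]
We have $\sigma_s\cong\sigma_{s'}$ if and only if $s$ and $s'$ have conjugate images in $\bar A$. In particular, $A$ acts on $E_e(V)$ through $\bar A$.
\end{prop}
\begin{proof}
Let $\cG$ be $P$-equivariant, and let $\Pi$ be the product of the roots in $\fu$. By Rossmann's formula \cite{Ro}, the $T$-equivariant multiplicity of the characteristic cycle of $\cG$ at the fixed point $y$ is $\chi(\cG_y)/y\Pi$. Push the cycle forward to $\fu$ by the proper map $m$. Every component other than $T^*_\bo Z$ has an image of smaller dimension, so
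\[
\chi(\mu(\cG))\,\Pi^{-1}=\sum_{y\in W/W_P}\chi(\cG_y)\,y(\Pi^{-1}).
\]
Now $\Pi^{-1}$ is the product of the positive roots of $\fg_0$, divided by the product of all positive roots. The numerator generates the Macdonald representation of $W_P$, which is the Springer representation of the Richardson element $e$. So $\Pi^{-1}$ generates the tensor product $\tau$ of that representation with $\epsilon$, and it spans $\tau^{W_P}$. Taking the inner product with $\Pi^{-1}$ gives
\begin{equation}\label{eqn:euler}
\chi(\mu(\cG))=\sum_{y\in W/W_P}\zeta_\tau(y)\chi(\cG_y).
\end{equation}

Now let $s\in A$. After conjugating by $Z_G(h)$, we may assume $s\in T$. Let $G_s$ be its centralizer, with Weyl group $W_s$, and let $\tau_s$ be the analogue of $\tau$ for $G_s$. Stabilizers in $P$ of points of $Z$ are connected, so $s$ acts trivially on the stalks of $\IC_w$ at its fixed points. Apply the Lefschetz formula for automorphisms of finite order, and then \eqref{eqn:euler} for $G_s$. This shows that $\tr(s,\mu_w)$ is the pairing of the $W_P$-invariant function $y\lambda\mapsto\chi((\IC_w)_y)$ with the vector
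\[
v_s=\sum_{y\in W_s/(W_s\cap W_P)}\zeta_{\tau_s}(y)\,[y\lambda]
\]
of the permutation module $\C[W\lambda]$. This vector generates a copy of $\tau_s$ under $W_s$.

We claim that $\tau_s$ occurs only once in $\C[W\lambda]$. For $\nu\in W\lambda$, the results of Borho--MacPherson \cite{BM} show that $\tau_s$ can occur in $\C[W_s\nu]$ only if $e$ lies in the closure of the Richardson orbit of $G_s$ defined by $\nu$. In that case $e$ has only weights $\ge1$ for a $G_s$-conjugate of $\nu$, so $\nu\in W_s\lambda$ by Lemma~\ref{lem:opt}. In $\C[W_s\lambda]$ the multiplicity is $1$, so the claim holds. Consequently $v_s$ generates an irreducible $W$-module $\sigma_s$, which has multiplicity one in $\C[W\lambda]$. The $W_P$-average of $v_s$ is thus proportional to $\sum_y\zeta_{\sigma_s}(y)[y\lambda]$. Both vectors have coefficient $1$ at $[\lambda]$, and the trace formula follows.

It remains to identify $\sigma_s$. Tensoring with $\epsilon$ preserves special representations, except for three attached to non-even orbits in types $E_7$ and $E_8$. So $\tau_s$ is the Springer representation of the orbit dual to $G_s\cdot e$. In its lowest degree $b$, it is spanned by the polynomials $\nu\mapsto\int_Fc_1(\nu)^b$ on $\ft$, where $F$ runs over the components of a Springer fibre for that dual orbit. Since $\tau_s$ has a vector fixed by $W_s\cap W_P$, some $[F]$ has nonzero image in the homology of the partial flag variety on which $\lambda$ is ample. The corresponding polynomial is nonzero at $\lambda$.

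The $W$-span of these polynomials is the irreducible truncated induction $j_{W_s}^W\tau_s$. Evaluation on $W\lambda$ therefore embeds it in $\C[W\lambda]$. As it contains $\tau_s$, it equals $\sigma_s$. By definition, $j_{W_s}^W\tau_s$ is the Springer representation of the Sommers dual of $(e,s)$ \cite{So}. By \cite[Proposition 15]{So} and \cite[Theorem 1]{Ac}, two classes in $A$ have the same Sommers dual if and only if they have the same image in $\bar A$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(1)]
Cuspidal orbits are distinguished, so it suffices to check that $\cE$ does not factor through $\bar A$. We may assume that its central character is trivial. By \cite[\S\S10--15]{Lu1}, this excludes types $A$, $E_6$ and $E_7$. It also forces $e$ to have Jordan type $[2k,\dots,4,2]$ in type $C$, or $[2k-1,\dots,3,1]$ in types $B$ and $D$, with $k\ge3$. Let $x_i$ act by $-1$ on the $i$th largest Jordan block and by $1$ on the others. The cuspidal character takes the value $-1$ on every $x_ix_{i+1}$. But by \cite[\S5]{So}, the element $x_2x_3$ has trivial image in $\bar A$ in type $B$, and $x_1x_2$ has trivial image in types $C$ and $D$.
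\end{proof}

\section{The exceptional types}\label{sect:exc}

Now let $G$ be of type $G_2$, $F_4$ or $E_8$, let $e$ lie in the cuspidal orbit $C$, and keep the notation of Section~\ref{sect:classical}. Then $A=\bar A\cong\fS_\ell$, and the orbit dual to $C$ is $\Cv$. All representations of $\Gv$ and of $\fS_\ell$ are self-dual.

Grade the coordinate ring $R$ of the nilpotent cone $\cNv\subset\fgv$ by placing linear functions in degree $2$. The corresponding $\C^\times$-action lifts to the universal cover of $\Cv$. So for a local system $\cL$ on $\Cv$, the space $\Gamma(\cL)$ of regular sections of the associated vector bundle is a finitely generated graded $R$-module. It lies in even degrees, because $\Cv$ is even.

\subsection{Unipotent representations}

Regard $\lambda$ as an infinitesimal character of $\fgv$. The principal series $\bX(\lambda,y\lambda)$ of the complex group $\Gv$ contains the $K$-type $V$ with multiplicity $\dim V^{\lambda-y\lambda}$, where $V^\nu$ denotes a weight space. The irreducible Harish-Chandra bimodules $\bX_w$ with infinitesimal character $(\lambda,\lambda)$ are indexed by $W_P\backslash W/W_P$. The Kazhdan--Lusztig formula says that, in the Grothendieck group,
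\begin{equation}\label{eqn:kl}
\bX(\lambda,y\lambda)=\sum_w(-1)^{d_w}\chi((\IC_w)_y)\,\bX_w .
\end{equation}
Hyperbolic restriction preserves the Euler characteristics of stalks at fixed points. For $\Sat(V)$ at $t^\nu\bo$, this Euler characteristic is $\dim V^\nu$ \cite{Lu3}. Comparing \eqref{eqn:hyp} with \eqref{eqn:kl}, whose matrix is invertible, we obtain
\begin{equation}\label{eqn:ktypes}
\sum_n(-1)^{n+d_w}\dim M_w^n(V)=\dim(\bX_w\otimes V)^{\Gv}.
\end{equation}

Let $\Omega$ be the set of double cosets whose longest element lies in the same two-sided cell as the longest element of $W_P$. The set $G\cdot m(SS(\IC_w))$ is the closure of the special orbit attached to the cell of $w$ \cite{BB}, and it is contained in $\overline C$. It therefore contains $e$ exactly when $w\in\Omega$. Thus
\begin{equation}\label{eqn:Omega}
\mu_w\ne0\iff w\in\Omega.
\end{equation}
The $\bX_w$ with $w\in\Omega$ are the special unipotent representations attached to $\Cv$. We need two theorems about them.

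\begin{enumerate}
\item[(U1)] \cite[Theorem III]{BV} There is a bijection $w\mapsto\rho_w$ from $\Omega$ to the set of irreducible representations of $\fS_\ell$ with the following property. For each conjugacy class $x$ of $\fS_\ell$ there is an irreducible representation $\sigma^x$ of $W$, in the family of $\Cv$, such that
\[
\sum_{y\in W/W_P}\zeta_{\sigma^x}(y)\,\bX(\lambda,y\lambda)=\sum_{w\in\Omega}\tr(x,\rho_w)\,\bX_w .
\]
\item[(U2)] \cite[Chapters 6 and 9]{LMBM} There is a connected equivariant cover $\widehat C$ of $\Cv$, with automorphism group $D$, such that the $\bX_w$ for $w\in\Omega$ are in bijection with the irreducible representations $\rho$ of $D$. The one corresponding to $\rho$ is isomorphic to $(\C[\widehat C]\otimes\rho)^D$ as a representation of $\Gv$.
\end{enumerate}

In (U2) we have $D=N(S)/S$ for a subgroup $S\subset\fS_\ell$. If $S\ne1$, this group has fewer irreducible representations than $\fS_\ell$. So $\widehat C$ is the universal cover. That is, $\bX_w\cong\Gamma(\cL_w)$ as representations of $\Gv$, where $\cL_w$ runs over the irreducible local systems on $\Cv$.

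We also use two facts about the Grothendieck group of finitely generated $\Gv$-equivariant $R$-modules \cite{Vo,Be}. A class is determined by its $\Gv$-multiplicities. A basis is obtained by extending each irreducible equivariant vector bundle on each orbit to the closure of that orbit. In particular, $\Cv$ has multiplicity $\rk\cL_w$ in the associated cycle of $\bX_w$.

\begin{lem}\label{lem:rank}
For $w\in\Omega$, we have $\rk\cL_w=\dim\rho_w$.
\end{lem}
\begin{proof}
Consider coherent families of virtual bimodules with integral infinitesimal character and with associated variety in the closure of $\Cv$. By Joseph's theory of Goldie rank polynomials \cite{Jo}, the multiplicity of $\Cv$ is a $W\times W$-equivariant map from these families to polynomials. Its image is irreducible, being the external square of the special representation. The left-hand side in (U1) is the value at $(\lambda,\lambda)$ of such a family, of type $\sigma^x\boxtimes\sigma^x$, and the $\sigma^x$ are distinct. So $\sum_w\rk\cL_w\cdot\tr(x,\rho_w)$ is nonzero for at most one class $x$, which must be the identity. Thus $\sum_w\rk\cL_w\cdot\rho_w$ is a multiple of the regular character. The multiple is $1$, because $\sum_w(\rk\cL_w)^2=\ell!$.
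\end{proof}

\subsection{A clean extension}

Let $Q=t^\lambda G(\cO)t^{-\lambda}$, with pro-unipotent radical $Q^+$ and Levi factor $G(\cK)^\gamma\cong G$. Choose a Borel subgroup $B$ with $T\subset B\subset P$. Let $I=BQ^+$ be the resulting Iwahori subgroup of $Q$, and let $\cD$ be the derived category of complexes on $\Gr$ that are constructible for the $I$-orbits.

The repelling set of $Z$ is $Y=Q\bo$. Let $j:Y\to\Gr$ be the inclusion, and let $p:Y\to Z$ be the projection, an affine space bundle of some rank $d$. By \cite{Br}, the complex \eqref{eqn:hyp} is $p_*j^!\Sat(V)$.

Let $\cP_w$ be the projective cover of $\IC_w$ among the $B$-constructible perverse sheaves on $Z$. These form a block of parabolic category $\cO$, whose derived category is the $B$-constructible derived category \cite{BGS}. So $\Hom(\cP_w,\cG[n])$ is the multiplicity space of $\IC_w$ in $\pH^n(\cG)$. For $w\in\Omega$, the simple module corresponding to $\IC_w$ has the largest Gelfand--Kirillov dimension in its block, so $\cP_w$ is self-dual by Irving's theorem \cite{Ir}. Put $\cT_w=j_!p^*\cP_w[d]$. The next lemma is analogous to the cleanness of the basic Iwahori--Whittaker sheaf in \cite{BGMRR}.

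\begin{lem}\label{lem:clean}
Let $w\in\Omega$.
\begin{enumerate}
\item The map $j_!p^*\cP_w\to j_*p^*\cP_w$ is an isomorphism.
\item If $\cG\in\cD$ is supported on $\overline Y\smallsetminus Y$, then $\Hom(\cT_w,\cG\star\Sat(V))=0$.
\end{enumerate}
\end{lem}
\begin{proof}
For a parabolic subgroup $P'\supset B$, put $\theta_{P'}\cG=a_*(\underline\C_{P'}\boxtimes\cG)$, where $a$ is the action map. This is an endofunctor of $\cD$, and of the analogous categories on $Y$ and $Z$. By the Iwasawa decomposition, $P'$ is the product of a compact subgroup and a contractible subgroup of $B$. Our complexes are constant along the latter, so we may replace $P'$ by the compact subgroup. Hence $\theta_{P'}$ is its own left and right adjoint up to shift, and it commutes with $j_!$, $j_*$, $p^*$ and right convolution. On $Z$, the estimate for singular supports under proper direct image, together with the $P'$-equivariance of $\theta_{P'}\cG$, gives
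\begin{equation}\label{eqn:ss}
m(SS(\theta_{P'}\cG))\subset\fu_{P'}\cap\bigl(G\cdot m(SS(\cG))\bigr).
\end{equation}

Call $P'$ \emph{degenerate} if $e\notin G\cdot\fu_{P'}$. Let $\Theta$ run over the composites of functors $\theta_{P'}$ in which at least one $P'$ is degenerate. This class of functors is closed under adjoints, up to shift. By \eqref{eqn:ss} and \eqref{eqn:Omega}, $\IC_w$ is never a constituent of $\Theta\cG$. So $\Hom(\cP_w,\Theta\cG)=0$ for all $\Theta$ and $\cG$, and therefore every $\Theta$ kills $\cP_w$. It then kills $j_!p^*\cP_w$ and $j_*p^*\cP_w$ as well. These two objects are thus orthogonal, on both sides, to the thick subcategory $\cD_0\subset\cD$ generated by the images of all the $\Theta$. Note that $\cD_0$ is stable under right convolution.

We claim that $\cD_0$ contains every object supported on $\overline Y\smallsetminus Y$. A $Q$-orbit $Y'$ in this set is a translate of a $G(\cO)$-orbit $\Gr_\nu$ with $|\nu|<|\lambda|$. It fibres over $G/P'$, where $P'$ is defined by $\nu$, and Lemma~\ref{lem:opt} shows that $P'$ is degenerate. Consider the $I$-orbit $O\subset Y'$ over the Schubert cell of a minimal coset representative with reduced expression $s_1\cdots s_k$. Let $P_i$ be the minimal parabolic subgroup attached to $s_i$. Apply $\theta_{P_1}\cdots\theta_{P_k}\theta_{P'}$ to the constant sheaf on the fibre over the base point, extended by zero. The result vanishes outside the closure of $O$ in $Y'$, and is nonzero on $O$. By induction on $k$, the constant sheaf on $O$, extended by zero, lies in $\cD_0$. This proves the claim, and with it (2).

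The cone of the map in (1) lies in $\cD_0$ and is orthogonal to $\cD_0$, so it is zero.
\end{proof}

Let $\cI$ and $\nabla$ be the simple and the costandard perverse sheaves of the $I$-orbit $Q^+\bo$. This orbit is closed in $Y$, so the cone of $\cI\to\nabla$ is supported on $\overline Y\smallsetminus Y$. Moreover, $\nabla\star\Sat(V)[-d]$ is the $*$-average of $\Sat(V)$ over $Q^+$. For $w\in\Omega$, Lemma~\ref{lem:clean}(2) and adjunction give
\begin{equation}\label{eqn:rep}
\Hom(\cT_w,\cI\star\Sat(V)[n])\cong\Hom(j_!p^*\cP_w,\Sat(V)[n])\cong M_w^n(V).
\end{equation}
The complex $\cI\star\Sat(V)$ is semisimple and self-dual, and its costalks lie in degrees congruent to $d$ modulo $2$. Its $!$-restriction to $Y$ is the pullback of its hyperbolic restriction, so it is semisimple too. By \eqref{eqn:rep}, the multiplicity space of $p^*\IC_w[d-n]$ in this restriction is $M_w^n(V)$. Hence
\begin{equation}\label{eqn:parity}
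M_w^n(V)=0\quad\text{unless }n\equiv d_w\pmod2\qquad(w\in\Omega).
\end{equation}

\subsection{The grading}

\begin{prop}\label{prop:graded}
For $w\in\Omega$, we have $M_w^n(V)\cong(\Gamma(\cL_w)_n\otimes V)^{\Gv}$. In particular, $d_w$ is even.
\end{prop}
\begin{proof}
Let $\cD^{\mathrm{mix}}$ be the bounded homotopy category of the additive category of semisimple objects of $\cD$. Write $\{1\}$ for the internal shift and $[1]$ for the shift of complexes. This is the derived category of the graded version of the perverse sheaves in $\cD$, with Tate twist $\{-1\}[1]$. It has Verdier duality and the usual functors for locally closed unions of orbits, and these are compatible with the conservative functor that forgets the grading. The same holds on $Y$ and $Z$. See \cite{BGS,AR}. If the ordinary $!$-restriction of a semisimple complex is semisimple, then it is also the mixed $!$-restriction, by adjunction.

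By \cite[\S9]{ABG}, there is an equivalence $F$ from $\cD^{\mathrm{mix}}$ to the bounded derived category of $\Gv\times\C^\times$-equivariant coherent sheaves on the Springer resolution of $\cNv$. It takes $\{1\}$ to a shift of grading, and convolution with $\Sat(V)$ to the tensor product with $V$. Let $\mathbf H(\cG,\cG')$ be the derived direct image of $R\mathcal{H}om(F\cG,F\cG')$ on $\cNv$. It is a bounded complex of finitely generated graded equivariant $R$-modules, and
\[
\bigl(H^i\mathbf H(\cG,\cG')_n\otimes V\bigr)^{\Gv}\cong\Hom(\cG,\cG'\star\Sat(V)\{n\}[i]).
\]
The ring $R$ is Gorenstein and the resolution is crepant, so Grothendieck duality gives
\[
R\Hom_R(\mathbf H(\cG,\cG'),R)\cong\mathbf H(\cG',\cG).
\]

Lift $\cP_w$ to the graded projective cover of $\IC_w$, and lift $\cT_w$ accordingly. The group $\Hom(\cP_w,\IC_y\{k\}[i])$ vanishes unless $y=w$ and $k=i=0$. Since $j^!(\cI\star\Sat(V))$ is semisimple, it follows that
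\begin{equation}\label{eqn:mixed}
\Hom(\cT_w,\cI\star\Sat(V)\{n\}[i])\cong
\begin{cases}M_w^n(V)&\text{if }i=0,\\0&\text{if }i\ne0.\end{cases}
\end{equation}
So $\cM=\mathbf H(\cT_w,\cI)$ is a module, and $(\cM_n\otimes V)^{\Gv}\cong M_w^n(V)$.

A graded lift of an indecomposable object is unique up to Tate twist. So Irving's theorem gives $\D\cP_w\cong\cP_w\{-a\}[a]$ for some integer $a$. By Lemma~\ref{lem:clean}(1), we also have $\D\cT_w\cong\cT_w\{-a\}[a]$. Therefore
\[
\Hom(\cI\star\Sat(V),\cT_w\{n\}[i])\cong\Hom(\cT_w,\cI\star\Sat(V)\{n+a\}[i-a]).
\]
The left-hand side is $(\Ext^i_R(\cM,R)_n\otimes V^*)^{\Gv}$. By \eqref{eqn:mixed}, $\Ext_R^i(\cM,R)$ vanishes for $i\ne a$. So $\cM$ is Cohen--Macaulay of codimension $a$, and
\begin{equation}\label{eqn:selfdual}
\dim\Ext_R^a(\cM,R)_n=\dim\cM_{n+a}.
\end{equation}

By \eqref{eqn:ktypes} and \eqref{eqn:parity}, the modules $\cM$ and $\Gamma(\cL_w)$ have the same $\Gv$-multiplicities, and hence the same class in the ungraded Grothendieck group. Thus the support of $\cM$ is the closure of $\Cv$. Moreover, along $\Cv$ it has a single equivariant composition factor, the bundle of $\cL_w$. The boundary of $\Cv$ has codimension at least $2$ and $\cM$ is Cohen--Macaulay, so $\cM\cong\Gamma(\cL_w)$. Since $\cL_w$ is irreducible, the two gradings differ by a shift: $\cM_n=\Gamma(\cL_w)_{n+c}$.

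The symplectic form trivializes the canonical bundle of any nilpotent orbit, by a section whose degree is the dimension of the orbit. Apply this to $\Cv$ and to the regular orbit, whose dimensions differ by $a$. As $\Ext^a_R(\cM,R)$ is again Cohen--Macaulay, we find that
\[
\Ext_R^a(\cM,R)_n\cong\Gamma(\cL_w^*)_{n+a-c}\cong\Gamma(\cL_w)_{n+a-c}.
\]
Comparing lowest degrees in \eqref{eqn:selfdual} gives $c=0$. The last assertion follows from \eqref{eqn:parity}.
\end{proof}

\subsection{The sign local system}

\begin{lem}\label{lem:match}
The $\mu_w$, for $w\in\Omega$, are the irreducible representations of $A$, each occurring once. If $\mu_w$ is the sign character, then so is $\cL_w$.
\end{lem}
\begin{proof}
By Proposition~\ref{prop:trace}, \eqref{eqn:kl}, \eqref{eqn:Omega} and the evenness of $d_w$,
\[
\sum_{y\in W/W_P}\zeta_{\sigma_s}(y)\,\bX(\lambda,y\lambda)=\sum_{w\in\Omega}\tr(s,\mu_w)\,\bX_w .
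\]
By (U1), $\zeta_{\sigma_s}$ is therefore a linear combination of the $\zeta_{\sigma^x}$. So $\sigma_s\cong\sigma^{x(s)}$ for some class $x(s)$, and $\tr(s,\mu_w)=\tr(x(s),\rho_w)$. Since $A=\bar A$, Proposition~\ref{prop:trace} shows that $s\mapsto x(s)$ is a permutation of the classes of $\fS_\ell$. It fixes the identity, because every irreducible character is positive at $x(1)$.

This permutation induces an operator of finite order on class functions, which sends $\rho_w$ to $\mu_w$. In the basis of irreducible characters, the operator and its inverse have nonnegative integer entries. So it permutes that basis. This proves the first assertion, and Lemma~\ref{lem:rank} gives $\dim\mu_w=\dim\rho_w=\rk\cL_w$. For the trivial double coset, $\mu_w$ is trivial and $\bX_w$ is spherical, so $\cL_w$ is trivial. The only other character of degree $1$ is the sign.
\end{proof}

For related descriptions of sections of local systems, see \cite{So2}.

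\begin{lem}\label{lem:sign}
The space $(\Gamma(\mathrm{sgn})_n\otimes V)^{\Gv}$ has dimension $c_k(V)$ if $n=\delta+2k$ with $k\ge0$, and is zero otherwise.
\end{lem}
\begin{proof}
The variety $\Gv\times^{\Pv}\fuv$ resolves the closure of $\Cv$. The Levi subgroup of $\Pv$ acts on $\fuv/[\fuv,\fuv]$ as on binary cubic forms, pairs of ternary quadratic forms, or quadruples of alternating forms in five variables, in the three types respectively. The complement of the open orbit is defined by an irreducible relative invariant $\Delta$ of degree $\delta$ \cite{SK}. The preimage of $\Cv$ in the resolution is the locus $\Delta\ne0$.

The pairing of $\omegav$ with the fundamental coweight of the same node is $2$, $6$ or $20$ respectively, that is, $\delta/2$. So $\Delta(gx)=\omegav(g)^2\Delta(x)$ for $g\in\Pv$, and we can form
\[
\widetilde Y=\Gv\times^{\Pv}\{(x,y)\in\fuv\times\C_\omegav\mid y^2=\Delta(x)\}.
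\]
This variety is irreducible and normal, and it is proper over the closure of $\Cv$. Over $\Cv$ it is the unique connected double cover. By Stein factorization, it has the same regular functions as that cover. Hence $\Gamma(\mathrm{sgn})$ consists of the functions on $\widetilde Y$ that are odd in $y$. It is therefore induced from the $\Pv$-module $y\,\C[\fuv]$. Since $y$ has degree $\delta$, the lemma follows by Frobenius reciprocity.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}(2)]
By \eqref{eqn:decomp}, \eqref{eqn:Omega} and Proposition~\ref{prop:graded},
\[
E^n_e(V)\cong\bigoplus_{w\in\Omega}(\Gamma(\cL_w)_n\otimes V)^{\Gv}\otimes\mu_w .
\]
This vanishes for odd $n$. Its $\mathrm{sgn}$-isotypic part is given by Lemmas~\ref{lem:match} and~\ref{lem:sign}.
\end{proof}

\section{Consequences}\label{sect:conseq}

\subsection{The square of functors}

Let $\Phi(V)=V^{\Tv}\otimes\epsilon$. Since $\mathrm{Rep}(\Gv)$ is semisimple, Theorem~\ref{thm:main} gives an isomorphism of functors $\Psi\circ\Sat\cong\Spr\circ\Phi$ on the whole of $\mathrm{Rep}(\Gv)$ in the classical types and in types $E_6$ and $E_7$. In the remaining types,
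\[
\Psi\circ\Sat\cong(\Spr\circ\Phi)\oplus\bigl(\Hom_{\Gv}(V_\omegav,\cdot)\otimes\cC\bigr).
\]
Of the three representations $V_\omegav$, only the adjoint representation of $G_2$ is small. In that case we recover the extra summand found in \cite[\S5.2]{AH}. Comparing the two theorems also shows that $\Psi(\Sat(V))$ is the largest quotient of $\pH^0(K_V)$ supported on $\cN$.

\subsection{The total cuspidal multiplicity}

In types $G_2$, $F_4$, $E_8$, let $\check M$ be the Levi subgroup of $\Pv$. Then
\[
\sum_i[\pH^i(K_V):\cC]=\dim\Hom_{\check M}(\C_\omegav,V).
\]
Indeed, $\Gv\times^{\Pv}\fuv$ has trivial canonical bundle, and the line bundle on it defined by $\omegav$ is globally generated. So this line bundle has no higher cohomology, by Grauert--Riemenschneider vanishing. The $\Pv$-module $\C[\Pv/\check M]$ has a filtration with associated graded module $\C[\fuv]$. Hence the modules induced from $\C_{-\omegav}\otimes\C[\fuv]$ and from $\C_{-\omegav}\otimes\C[\Pv/\check M]$ are isomorphic, and the formula follows from Theorem~\ref{thm:all}. In type $G_2$, for example, the total multiplicity is $\dim V^\beta-\dim V^{2\alpha}$, where $\beta$ is a long root and $\alpha$ is a short root of $\Gv$.

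\begin{rmk}
When $V$ is not small, $K_V$ can have constituents whose support is not contained in $\cN$. These do not contribute to $\Psi$, and we have not described them. Our arguments also use coefficients of characteristic $0$ in an essential way.
\end{rmk}

\end{document}
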